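\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathfrak B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\title{The critical decay rate of automorphisms\\ for the stability of anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

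\begin{document}
\maketitle

\begin{abstract}
We determine the decay exponent at which automorphisms of two-dimensional quantum spin systems cease to preserve anyons. An automorphism with single-site tails $O(r^{-a})$, $a>1$, creates no superselection sectors from a product state. Under the approximate Haag duality it also preserves the fusion and braiding of string-localized sectors. On the other hand, the ground state of every Kitaev quantum double model is obtained from a product state by an automorphism with tails $r^{-1+o(1)}$.
\end{abstract}

\section{Introduction}

In the operator algebraic classification of gapped phases, two states are identified when a sufficiently local automorphism carries one to the other. In two dimensions the main invariant of this relation is the theory of anyons. Cha, Naaijkens and Nachtergaele proved the stability of a category of almost localized endomorphisms \cite{CNN}. Naaijkens and Ogata showed that a state with a non-trivial superselection sector is long-range entangled \cite{NO}. Ogata constructed a braided $C^*$-tensor category from the sectors of a gapped ground state with the approximate Haag duality, and proved its invariance under approximately-factorizable automorphisms \cite{O}. Her hypothesis is now known to hold for the quantum double and string-net models \cite{OPR}, and the category of the quantum double models has been computed \cite{N,BHNV}.

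The locality assumed in these stability theorems is modeled on Lieb--Robinson bounds for rapidly decaying interactions. (See \cite{TW} for automorphic equivalence with polynomially decaying ones.) Some assumption is needed, since any two pure states of a spin system are related by an automorphism \cite{P}. So there is a degree of locality at which topological order stops being an invariant. The purpose of this paper is to locate it.

For free fermions, the corresponding question is answered by the localization dichotomy of Monaco, Panati, Pisante and Teufel \cite{MPPT}. A Chern insulator has no Wannier basis with finite second moment, but it has one for which all lower moments are finite. In terms of the $\ell^2$-norm of a Wannier function outside a ball of radius $r$, the critical decay is $1/r$. That argument rests on the Bloch bundle, which is not available for a state with anyons. We show that the critical decay for anyons is nevertheless $1/r$ as well.

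The main point is the construction of an automorphism that creates topological order. Its starting point is the entanglement renormalization of Aguado and Vidal \cite{AV}, which disentangles the quantum double model one length scale at a time. That circuit has no uniform locality: on every scale, some single-site observables are changed by an amount of order one. We replace its gates by gates that almost commute with all single-site observables, and prove that the infinite product then converges, together with its inverse. The seminorm that we use for this is essentially the quantum Lipschitz constant of \cite{DMTL}. The idea of hiding information by superposing its location is familiar from the $W$-state code \cite{F}.

\subsection{Two-dimensional quantum spin systems}

Let $\A$ be the quasi-local algebra on $\Z^2$ with a fixed matrix algebra at each site. For $\Gamma\subset\mathbb R^2$, let $\A_\Gamma$ be the subalgebra of the sites in $\Gamma$. Distances are taken in the maximum norm, and $B(x,r)=\{y:|y-x|<r\}$. Cones are as in \cite[Appendix A]{O}. In particular $e_\Lambda$ is the axis of a cone $\Lambda$, and $\Lambda_{\pm\delta}$ is $\Lambda$ widened or narrowed by the angle $\delta$.

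Let $(\cH,\pi)$ be an irreducible representation of $\A$. A representation $\rho$ on $\cH$ satisfies the \emph{superselection criterion} for $\pi$ if its restriction to $\A_{\Lambda^c}$ is unitarily equivalent to that of $\pi$, for every cone $\Lambda$. The sector theory of $\pi$ is \emph{trivial} if every such $\rho$ is quasi-equivalent to $\pi$.

For an operator $h$ on a tensor product and a tensor factor $x$, the \emph{influence} of $x$ on $h$ is
\[
\iota_x(h):=\sup\{\|[h,u]\| : u\text{ is a unitary on the factor }x\}.
\]
Let $\E_F$ be the conditional expectation that averages over the unitaries of all factors in a set $F$. By telescoping,
\begin{equation}\label{tel}
\|h-\E_F(h)\|\le\sum_{x\in F}\iota_x(h).
\end{equation}

\subsection{Tails and thin sectors}

\begin{defn}
The \emph{tail} of an automorphism $\alpha$ of $\A$ is the non-increasing function
\[
\eps_\alpha(r):=\sup_{x\in\Z^2}\ \sup_{u\in\A_{\{x\}}\text{ unitary}}\ \max_\pm\ \dist\big(\alpha^{\pm1}(u),\A_{B(x,r)}\big).
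\]
\end{defn}

The bound is in operator norm, is uniform in $x$, and applies to both $\alpha$ and $\alpha^{-1}$. It concerns single sites, unlike the notion in \cite{RWW}, which is uniform over regions of all sizes.

\begin{defn}
Let $0\le\kappa\le1$. A set $S\subset\Z^2$ is \emph{$\kappa$-thin} if $|S\cap B(0,r)|=O(r^{1+\kappa})$. A representation $\rho$ on $\cH$ is \emph{$\kappa$-thin for $\pi$} if every cone contains a $\kappa$-thin set $S$ such that $\rho$ and $\pi$ are unitarily equivalent on $\A_{S^c}$.
\end{defn}

For $\kappa=1$ this is the superselection criterion. For $\kappa=0$ it says that the anyon is created along a string of bounded width, as is the case for the four sectors of the toric code \cite{N}.

\subsection{Main result}

The following summarizes Theorems \ref{prod}, \ref{stab} and \ref{main}.

\begin{ithm}
\begin{description}
\item[(i)] If $\sum_r r\,\eps_\alpha(r)^2<\infty$ and $\omega_0$ is a pure product state, then $\omega_0\circ\alpha$ has a trivial sector theory.
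\item[(ii)] If $\sum_r r^\kappa\eps_\alpha(r)<\infty$, then $\rho\mapsto\rho\circ\alpha$ sends the $\kappa$-thin sectors of any irreducible $\pi$ to sectors of $\pi\circ\alpha$. If $\pi$ and $\pi\circ\alpha$ satisfy the approximate Haag duality, this is a fully faithful braided tensor functor.
\item[(iii)] Let $G$ be a finite group. Let $\omega_G$ be the ground state of its quantum double model, with one extra qubit per site in the state $\ket0$. There is an automorphism $\alpha$ with
\[
\eps_\alpha(r)\le r^{-1+o(1)}\qquad(r\to\infty)
\]
such that $\omega_G\circ\alpha$ is a pure product state.
\end{description}
\end{ithm}

Thus (i), and (ii) for $\kappa=0$, hold for tails $O(r^{-a})$ with any $a>1$. By (iii) for the toric code, both fail for every $a<1$. The automorphism in (iii) is moreover the endpoint of a path, which gives a uniformly gapped path of commuting projector Hamiltonians, with the same tails, from a product state to $\omega_G$.

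We do not decide the case of tails exactly $O(1/r)$, and we prove (iii) only for quantum double models, not for general string-net or chiral states. The automorphism in (iii) is not translation invariant.

In section \ref{secstab} we prove (i) and (ii). Section \ref{secinf} contains two general constructions of operators with small influence. In section \ref{secstep} we use the first of them to perform one renormalization step. In section \ref{seciter} we use the second to iterate the step, which proves (iii).

\section{Stability for tails faster than $1/r$}\label{secstab}

In this section $\alpha$ is an automorphism of $\A$ and $\eps=\eps_\alpha$. We begin with product states, where no duality is needed.

\begin{thm}\label{prod}
Let $(\cH,\pi_0,\Omega)$ be the GNS triple of a pure product state. If $\sum_r r\,\eps(r)^2<\infty$, then $\pi_0\alpha$ has a trivial sector theory.
\end{thm}

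\begin{proof}
Let $\ket0$ denote the state at each site, and put $n_x=1-\ket0\bra0_x$. Let $\rho$ satisfy the criterion for $\pi_0\alpha$. The projections $P_x=\rho\alpha^{-1}(n_x)$ commute with each other.

Fix a cone $\Gamma$, and a cone $\Lambda$ whose closed arc of directions is disjoint from that of $\Gamma$. Take a unitary $V$ with $\rho=\Ad(V)\pi_0\alpha$ on $\A_{\Lambda^c}$. The vectors $\xi=V\pi_0\alpha(A)\Omega$, with $A$ local, are dense. For $x\in\Gamma$, the distance $r_x$ from $x$ to the union of $\Lambda$ and the support of $A$ is at least $c|x|-C$, for some $c,C>0$. Choose $Y\in\A_{B(x,r_x)}$ with $\|Y-\alpha^{-1}(n_x)\|\le\eps(r_x)$. Then
\[
\rho(Y)\xi=V\pi_0\alpha(A)\,\pi_0\alpha(Y)\Omega,\qquad \|\pi_0\alpha(Y)\Omega\|\le\eps(r_x),
\]
because $\pi_0(n_x)\Omega=0$. Hence $\|P_x\xi\|\le2\|A\|\eps(r_x)$, and $\sum_{x\in\Gamma}\|P_x\xi\|^2<\infty$. It follows that $\prod_{x\in\Gamma,|x|\ge R}(1-P_x)\to1$ strongly as $R\to\infty$.

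Finitely many cones cover the plane, so $\prod_{|x|\ge R}(1-P_x)\to1$ strongly. A unit vector in the range of this projection defines a state of $\rho\alpha^{-1}$ that equals the pure product state outside a finite set. Such a state is $\pi_0$-normal. By density all vector states of $\rho\alpha^{-1}$ are $\pi_0$-normal, so $\rho\alpha^{-1}$ is a multiple of $\pi_0$.
\end{proof}

For the rest of the section we consider the following setting.

\begin{setting}\label{setthin}
Let $(\cH,\pi)$ be an irreducible representation and $0\le\kappa\le1$. Assume $\sum_r r^\kappa\eps(r)<\infty$. For $S\subset\Z^2$ and $\Gamma\subset\mathbb R^2$, set
\[
\eta(S,\Gamma):=4\sum_{y\in S}\eps\big(\dist(y,\Gamma)\big).
\]
\end{setting}

Summation over dyadic annuli shows that $\eta(S,\Lambda^c)<\infty$ if $S$ is $\kappa$-thin and contained in $\Lambda_{-\delta}$ for some $\delta>0$.

\begin{lem}\label{close}
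Consider Setting \ref{setthin}. If $\rho=\pi$ on $\A_{S^c}$, then
\[
\|\rho\alpha(Y)-\pi\alpha(Y)\|\le\eta(S,\Gamma)\|Y\|,\qquad Y\in\A_\Gamma.
\]
\end{lem}

\begin{proof}
For a unitary $u$ at the site $y$ we have
\[
\|[\alpha(Y),u]\|=\|[Y,\alpha^{-1}(u)]\|\le2\eps(\dist(y,\Gamma))\|Y\|.
\]
Since $\rho$ and $\pi$ agree on $\E_S(\alpha(Y))$, the claim follows from (\ref{tel}).
\end{proof}

The next lemma says that $\rho$ and $\rho\alpha$ can be transported into a given cone by almost the same unitary.

\begin{lem}\label{transp}
Consider Setting \ref{setthin}. Let $\rho$ be $\kappa$-thin for $\pi$, let $\Lambda$ be a cone, and let $0<\delta<1$. There are a $\kappa$-thin set $S\subset\Lambda$ and unitaries $U,w$ with $\|w-1\|\le2\delta$ such that
\[
\Ad(U)\rho=\pi\ \text{ on }\A_{S^c},\qquad \Ad(wU)\rho\alpha=\pi\alpha\ \text{ on }\A_{\Lambda^c}.
\]
In particular, $\rho\alpha$ satisfies the superselection criterion for $\pi\alpha$.
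\end{lem}

\begin{proof}
Choose $S$ inside a narrowed cone of $\Lambda$, and $U$ satisfying the first equality. Then $\eta(S,\Lambda^c)<\infty$. By Lemma \ref{finite}, after changing $U$ we may remove any finite set from $S$. So we may assume $\eta(S,\Lambda^c)\le\delta$. Now Lemma \ref{close} and Lemma \ref{avg} (ii) give $w$.
\end{proof}

We recall the construction of \cite{O}. Fix a closed arc of forbidden directions, and let $\cC$ be the upward directed set of cones whose closed arcs of directions avoid it. Let $\B(\pi)$ be the norm closure of $\bigcup_{\Lambda\in\cC}\pi(\A_{\Lambda^c})'$. Fix $\Lambda_0\in\cC$. The objects in \cite{O} are the representations that satisfy the criterion and equal $\pi$ on $\A_{\Lambda_0^c}$. The morphisms are the intertwiners. If $\pi$ satisfies the approximate Haag duality \cite[Definition 1.1]{O}, the following hold.
\begin{description}
\item[(O1)] The algebra $\bigcup_{\Lambda\in\cC}\pi(\A_\Lambda)''$ is dense in $\B(\pi)$ \cite[Lemma 2.4]{O}.
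\item[(O2)] For each object $\rho$ there is a unique endomorphism $T_\rho$ of $\B(\pi)$ that is normal on each $\pi(\A_\Lambda)''$, $\Lambda\in\cC$, and satisfies $T_\rho\pi=\rho$ \cite[Lemma 2.14]{O}. The tensor product is $\rho\otimes\sigma=T_\rho\sigma$, and $T_{\rho\otimes\sigma}=T_\rho T_\sigma$. For morphisms, $R_1\otimes R_2=R_1T_\rho(R_2)$, where $\rho$ is the source of $R_1$.
\item[(O3)] Take suitably separated and ordered cones $\Lambda_1,\Lambda_2\in\cC$. Let $U_t,U'_t$ be any unitaries such that $\Ad(U_t)\rho$ and $\Ad(U_t')\sigma$ equal $\pi$ outside $\Lambda_1+te_{\Lambda_1}$ and $\Lambda_2+te_{\Lambda_2}$ respectively. The braiding is the norm limit \cite[Definition 4.11]{O}
\begin{equation}\label{braid}
\lim_{t\to\infty}T_\sigma(U_t)^*\,U_t'^*\,U_t\,T_\rho(U_t').
\end{equation}
\end{description}

It is convenient to enlarge the set of objects. Let $\cO(\pi)$ consist of the representations $\rho$ that satisfy the criterion and
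\[
\inf_{\Lambda\in\cC}\big\|(\rho-\pi)|_{\A_{\Lambda^c}}\big\|=0 .
\]
By Lemma \ref{avg} (i), every intertwiner between two of them belongs to $\B(\pi)$. They are therefore exactly the representations $\Ad(u)\rho_0$, where $\rho_0$ is an object in the above sense and $u\in\B(\pi)$ is a unitary. With $T_{\Ad(u)\rho_0}=\Ad(u)T_{\rho_0}$, the formulas in (O2) and (O3) make sense on $\cO(\pi)$. They define a braided $C^*$-tensor structure equivalent to the original one, because replacing $\rho_0,U_t$ by $\Ad(u)\rho_0,U_tu^*$ changes (\ref{braid}) exactly as naturality prescribes.

Call a $\kappa$-thin representation \emph{tight} if it equals $\pi$ outside a $\kappa$-thin subset of a cone in $\cC$. Every $\kappa$-thin representation is equivalent to a tight one. Let $\cT_\kappa(\pi)$ be the full subcategory of $\cO(\pi)$ whose objects are the finite tensor products of tight representations.

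\begin{thm}\label{stab}
Consider Setting \ref{setthin}, and assume that $\pi$ and $\pi\alpha$ satisfy the approximate Haag duality. Then
\[
F:\cT_\kappa(\pi)\to\cO(\pi\alpha),\qquad F(\rho)=\rho\alpha,\quad F(R)=R,
\]
is a fully faithful, strict, braided tensor $*$-functor. For $\kappa=1$ it gives an equivalence between $\cO(\pi)$ and $\cO(\pi\alpha)$. For any $\kappa$, it is bijective on the classes of irreducible sectors if all irreducible sectors of $\pi$ and of $\pi\alpha$ are $\kappa$-thin.
\end{thm}

\begin{proof}
{\it 1.} Let $\rho$ be tight, equal to $\pi$ outside a $\kappa$-thin set $S\subset\Lambda\in\cC$. Choose $\delta>0$ with $\Lambda_\delta\in\cC$. By dominated convergence, $\eta(S,(\Lambda_\delta-te_\Lambda)^c)\to0$ as $t\to\infty$. Lemmas \ref{close} and \ref{transp} show that $\rho\alpha\in\cO(\pi\alpha)$.

{\it 2.} Let $\Gamma$ be a cone all of whose directions are forbidden, and put $\Gamma_n=\Gamma+ne_\Gamma$. Apply Lemma \ref{transp} to $\Gamma_n$ with $\delta=1/n$, $n\ge2$, to obtain $U_n$ and $w_n$. Each $\Lambda\in\cC$ is disjoint from $\Gamma_n$ for large $n$. Then $T_\rho=\Ad(U_n^*)$ on $\pi(\A_\Lambda)$, and by normality on $\pi(\A_\Lambda)''$. By (O1),
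\[
T_\rho(X)=\lim_n U_n^*XU_n,\qquad X\in\B(\pi).
\]
The same argument applies to $\pi\alpha$, $\rho\alpha$ and $w_nU_n$. Since $\|w_n-1\|\to0$, it gives
\[
T_{\rho\alpha}(X)=\lim_nU_n^*XU_n,\qquad X\in\B(\pi\alpha).
\]
Hence $T_\rho$ and $T_{\rho\alpha}$ agree on $\mathfrak D:=\B(\pi)\cap\B(\pi\alpha)$ and map it into itself. Note that $\mathfrak D$ contains $\pi(\A)=\pi\alpha(\A)$. For tight $\rho_1,\dots,\rho_m$ we therefore get
\[
(\rho_1\otimes\dots\otimes\rho_m)\alpha=\rho_1\alpha\otimes\dots\otimes\rho_m\alpha .
\]
Composition with $\alpha$ does not change intertwiner spaces. So $F$ is fully faithful, and all morphisms of $\cT_\kappa(\pi)$ lie in $\mathfrak D$. By (O2), $F$ preserves their tensor products.

{\it 3.} Let $\rho,\sigma$ be tight. Choose $\Lambda_1,\Lambda_2$ far enough apart for (O3) to apply to both $\pi$ and $\pi\alpha$. Take $U_t,w_t$ and $U'_t,w'_t$ from Lemma \ref{transp} for the translated cones, with $\delta=1/t$. The unitaries $U_t,U'_t$ intertwine tight representations, so they lie in $\mathfrak D$. The braiding of $\rho,\sigma$ is (\ref{braid}). That of $\rho\alpha,\sigma\alpha$ is the corresponding limit with $w_tU_t$ and $w'_tU'_t$. These limits agree by {\it 2}, as $w_t,w'_t\to1$ in norm. The hexagon identities extend the equality to tensor products.

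{\it 4.} We have $\eps_{\alpha^{-1}}=\eps_\alpha$. If $\sigma$ is $\kappa$-thin for $\pi\alpha$, Lemma \ref{transp} shows that $\sigma\alpha^{-1}$ satisfies the criterion for $\pi$. This proves the last two assertions.
\end{proof}

\section{Operators with small influence}\label{secinf}

A logical operator of an error correcting code is prescribed only on the code space. The first lemma extends it to an operator on which every site has small influence.

\begin{lem}\label{ext}
Let $\cK=\cK_*\otimes\bigotimes_{x\in X}\cK_x$ be finite dimensional, and let $w_x>0$ for $x\in X$. Say that an operator has \emph{weight at most $s$} if it acts only on the factors in a set $F\subset X$ with $\sum_{x\in F}w_x\le s$. Let $\Pi,\Pi'$ be non-zero projections acting trivially on $\cK_*$. Suppose that $A^*A=\Pi'$, $AA^*=\Pi$, and that for some $c>0$
\begin{equation}\label{KL}
\Pi E\Pi\,A=A\,\Pi'E\Pi'\quad\text{for all $E$ of weight at most $c$.}
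\end{equation}
Then there is a contraction $\tilde A$ such that
\[
\tilde A\Pi'=\Pi\tilde A=A,\qquad \iota_x(\tilde A)\le Cw_x/c\quad(x\in X),
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Let $V_s$ be the span of the vectors $E\Pi\psi$ with $E$ of weight at most $s$. These spaces increase from $V_0=\Pi\cK$ to $\cK$. Let $N\ge0$ be the operator whose spectral subspace for $[0,s]$ is $V_s$. Define $V_s'$ and $N'$ from $\Pi'$ in the same way.

If $E_1,E_2$ have weight at most $c/2$, then (\ref{KL}) gives
\[
\langle E_1A\psi_1,E_2A\psi_2\rangle=\langle E_1\Pi'\psi_1,E_2\Pi'\psi_2\rangle .
\]
So $E\Pi'\psi\mapsto EA\psi$ defines a partial isometry $\hat A$ with initial space $V'_{c/2}$, which maps $V'_s$ onto $V_s$ for each $s\le c/2$. Fix a smooth function $0\le g_0\le1$ supported in $[-1/4,1/4]$ with $g_0(0)=1$. Put $g(s)=g_0(s/c)$ and $\tilde A=\hat A\,g(N')$. Then $\tilde A\Pi'=\Pi\tilde A=A$.

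Let $u$ be a unitary on $\cK_x$. We may assume $w_x\le c/4$, since otherwise the bound is trivial. The range of $g(N')$ lies in $V'_{c/4}$, and $u\hat A=\hat Au$ on that space. Hence
\[
[\tilde A,u]=\hat A\,[g(N'),u].
\]
Both $u$ and $u^*$ map $V'_s$ into $V'_{s+w_x}$. Thus $\tau\mapsto e^{i\tau N'}ue^{-i\tau N'}$ has its frequencies in $[-w_x,w_x]$, and Bernstein's inequality gives $\|[N',u]\|\le w_x$. For $g(s)=\int\hat g(\tau)e^{i\tau s}d\tau$ and any self-adjoint $H$, we have
\begin{equation}\label{four}
\|[g(H),u]\|\le\|[H,u]\|\int|\tau\hat g(\tau)|\,d\tau .
\end{equation}
For our $g$ the integral is a constant times $1/c$.
\end{proof}

The second lemma stores a register in many qubits, in such a way that each qubit has small influence on the operators of the register.

\begin{lem}\label{soft}
Let $m\ge2$ and $n\ge\lceil\log_2m\rceil$. There are an isometry $J:\mathbb C^m\to(\mathbb C^2)^{\otimes n}$ and a unital completely positive map $\phi:M_m\to M_2^{\otimes n}$ such that $J\ket0=\ket{0\cdots0}$ and
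\[
\phi(A)J=JA,\qquad \iota_y(\phi(A))\le C_m\,n^{-1/2}\|A\|
\]
for all $A\in M_m$ and all qubits $y$. The constant $C_m$ depends only on $m$.
\end{lem}

\begin{proof}
First let $m=2$. Put $a=n^{-1/2}\sum_y\ket0\bra1_y$, $\psi_0=\ket{0\cdots0}$ and $\psi_1=a^*\psi_0$. Then $a\psi_0=0$ and $a\psi_1=\psi_0$. Let $J\ket l=\psi_l$.

Choose smooth compactly supported real functions $f,g$, bounded by $1$ in modulus and with disjoint supports, such that $f$ is even, $g$ is odd and $f(0)=g(1)=1$. Consider
\[
H=\begin{pmatrix}0&a^*\\ a&0\end{pmatrix}.
\]
The upper left entry of $f(H)$ is $k_0=f(|a|)$. The lower left entry of $g(H)$ is $k_1=a\,\chi(|a|)$, where $\chi(s)=g(s)/s$. We have $\iota_y(H)\le2n^{-1/2}$, so (\ref{four}) gives $\iota_y(k_i)\le Cn^{-1/2}$. Furthermore,
\[
k_0^*k_0+k_1^*k_1=(f^2+g^2)(|a|)\le1,\qquad k_i\psi_l=\delta_{il}\psi_0,\qquad k_i^*\psi_0=\psi_i .
\]
Hence
\[
\phi(A)=\sum_{i,j}A_{ij}k_i^*k_j+A_{00}\,(1-k_0^*k_0-k_1^*k_1)
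\]
has the required properties.

For general $m$, let $s=\lceil\log_2m\rceil$. Take an isometry $I:\mathbb C^m\to(\mathbb C^2)^{\otimes s}$ with $I\ket0=\ket{0\cdots0}$. Compose the map $A\mapsto IAI^*+A_{00}(1-II^*)$ with the tensor product of $s$ copies of the map above, each using $\lfloor n/s\rfloor$ qubits. The remaining qubits stay in $\ket0$.
\end{proof}

\section{One step of renormalization}\label{secstep}

We recall the quantum double model of a finite group $G$ \cite{K}. Each edge $pq$ of $\Z^2$, oriented upward or to the right, carries $\ell^2(G)$, with basis variable $g_{pq}=g_{qp}^{-1}$. The holonomy of a path is the product of its variables, from left to right. A gauge transformation $(h_p)$ acts by $g_{pq}\mapsto h_pg_{pq}h_q^{-1}$. For a vertex $p$, let $C_p$ be the average of the gauge transformations at $p$. For a face $p$, let $C_p$ be the projection onto trivial holonomy around $p$. These commuting projections are the \emph{constraints}. We locate edges and faces at their centers. We write $\ket1$ for the basis vector of the unit of $G$, and $\ket+$ for the normalized constant function.

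There is a unique state $\omega$ with $\omega(C_p)=1$ for all $p$. We denote its GNS vector by $\Omega$. We use the following consequence of \cite[Theorem 3.1]{C}. Let $Q$ be a square and $\Pi_Q$ the product of the constraints supported in $Q$. If $E$ acts on edges in $Q$ at distance at least $5$ from $\partial Q$, then
\begin{equation}\label{ltqo}
\Pi_QE\,\Pi_Q=\omega(E)\,\Pi_Q .
\end{equation}

By a \emph{circuit} we mean finitely many layers of unitary gates, with disjoint finite supports within each layer. Conjugation by a circuit is an automorphism, so circuits act on states.

\begin{setting}\label{setstep}
Let $b\ge100$ be a multiple of $20$. Divide $\Z^2$ into the \emph{blocks} $bv+\{-b/2+1,\dots,b/2\}^2$, with \emph{roots} $bv$, $v\in\Z^2$. A \emph{coarse edge} $e$ is an edge of $b\Z^2$. Its two blocks are joined by $b$ edges $x_j(e)$, $-b/2<j\le b/2$, where $x_0(e)$ lies on the segment between the roots. The \emph{marks} are the roots and the faces at which four blocks meet. They correspond to the vertices and faces of $b\Z^2$. The \emph{cell} $K_s$ of a mark $s$ is the set of vertices, respectively faces, within distance $b/20$ of $s$.

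We add two kinds of registers. For each coarse edge there is a \emph{data register} $q_e=\ell^2(G)$, with initial vector $\ket0:=\ket1$. For each mark there is a \emph{position register} $\ell^2(K_s)$, with initial vector $\ket0:=|K_s|^{-1/2}\sum_t\ket t$.

For the coarse edge $e$ from $(0,0)$ to $(b,0)$, set
\[
R_e=[-\tfrac b4,\tfrac{5b}4]\times[-\tfrac{3b}4,\tfrac{3b}4],\qquad
R_e^-=[-\tfrac b{10},\tfrac{11b}{10}]\times[-\tfrac{3b}5,\tfrac{3b}5].
\]
For the other coarse edges, translate these and reflect them in the diagonal. Four marks belong to $e$: its two endpoints and its two adjacent faces. The $2$-neighborhoods of their cells lie in $R_e^-$, and those of all other cells are disjoint from $R_e$.

A vector of the edges and the data registers is \emph{punctured} if it is fixed by all constraints other than those at the marks.
\end{setting}

The goal of this section is the following proposition.

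\begin{prop}\label{step}
Consider Setting \ref{setstep}. There are circuits $W$ and $D$ with the following properties.
\begin{description}
\item[(a)] Let the edges be in the state $\omega$ and all registers in $\ket0$. After $W$ and then $D$ are applied, the data registers are in the state $\omega$ of the lattice $b\Z^2$, all edges are in $\ket1$, and all position registers are in $\ket0$.
\item[(b)] $D$ does not act on the data registers.
\item[(c)] $W$ consists of one gate $\exp(i\pi(1-h_e)/2)$ for each coarse edge, with $h_e$ self-adjoint. Each edge $x$ of $\Z^2$ is in the support of at most $8$ of the $h_e$, and
\[
\iota_x(h_e)\le C\,\frac{\sqrt{\log b}}{b}
\]
with an absolute constant $C$.
\item[(d)] The number of layers of $W$ and $D$ is bounded by an absolute constant, and all gates have diameter at most $3b$.
\end{description}
\end{prop}

We first achieve (a) and (b) without any bound on the influence. This part is a version of the renormalization in \cite{AV}.

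\begin{lem}\label{swap}
Consider Setting \ref{setstep}. There are a circuit $\Theta$ on the edges, satisfying (d), and self-adjoint unitaries $X_e$, acting on $q_e$ and the edges in $R_e^-$, with the following properties. Each $X_e$ commutes with the constraints other than those at the marks. Applying all the $X_e$ and then $\Theta$ to $\omega\otimes\ket0$ leaves the data registers in the state $\omega$ and all edges in $\ket1$.
\end{lem}

\begin{proof}
{\it 1.} Choose a spanning tree in each block. Let $k(p)$ be the holonomy along the tree from the root to $p$. Keep the variables of the tree edges, and on all other edges pass to
\[
z_{pq}=k(p)\,g_{pq}\,k(q)^{-1}.
\]
Write $z_j(e)$ for this variable on $x_j(e)$. Next, for $j\ne0$, replace $z_j(e)$ by $y_j(e)=z_0(e)^{-1}z_j(e)$. This change of variables is a circuit $\Theta_0$, with one gate for each block and one for each coarse edge.

The gauge transformations that are trivial at the roots leave all $z_{pq}$ fixed. On the tree variables of each block they act simply transitively. So the constraints at the unmarked vertices say that every tree edge is in $\ket+$. The constraints at the faces inside a block say that $z_{pq}=1$ for the non-tree edges of that block. Given this, the constraints at the faces between two blocks say that $y_j(e)=1$. Thus, on punctured vectors, only the variables $z_0(e)$ are free.

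On such vectors, the holonomy around a marked face is conjugate to the holonomy of the $z_0(e)$ around the corresponding coarse face. A gauge transformation that is constant on one block and trivial elsewhere acts on the $z_0(e)$ as a gauge transformation of $b\Z^2$. It fixes or conjugates each of the other new variables, and conjugation fixes $\ket+$ and $\ket1$. Therefore, in the state $\omega$, the variables $z_0(e)$ satisfy all constraints of $b\Z^2$. By uniqueness, their state is $\omega$.

{\it 2.} Fix $e$, and let $Z$ be the holonomy along the segment between its roots. Consider the path that starts at the first root, follows this segment to the side of the block, and then follows that side to the initial vertex of $x_j(e)$. Let $k_j$ be its holonomy. For $h\in G$, let $L^h$ be the ribbon operator
\[
g_{x_j(e)}\longmapsto k_j^{-1}hk_j\;g_{x_j(e)},\qquad -b/2<j\le b/2 .
\]
This is a representation of $G$, and it sends $Z$ to $hZ$. It commutes with gauge transformations at all vertices other than the first root. It conjugates the holonomy of each face between $x_j(e)$ and $x_{j+1}(e)$, and the only other faces that it affects are marks. Hence the $L^h$ and the functions of $Z$ generate a copy of $B(\ell^2(G))$ that commutes with the unmarked constraints. Let $X_e$ be the swap of this copy with $q_e$.

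On punctured vectors, holonomies inside a block do not depend on the path. There $Z=z_0(e)$, and $L^h$ multiplies each $z_j(e)$ by $h$ from the left, which leaves $y_j(e)$ fixed. So on punctured vectors $X_e$ swaps the variable $z_0(e)$ with $q_e$. Let $\Theta$ be $\Theta_0$ followed by unitaries that take $\ket+$ to $\ket1$ on the tree edges.
\end{proof}

The operator $X_e$ creates anyons at the marks, so the edges next to a mark have influence of order one on any operator that acts like it. To avoid this, we put each mark in a superposition of all positions in its cell.

Fix a coarse edge $e$. Let $t$ range over the $4$-tuples with one entry in each of its four cells. Let $\nu$ be the number of these tuples, and $t^0$ the tuple of the marks. Let $\Pi_t$ be the product of the constraints supported in $R_e$, except for those at the entries of $t$.

\begin{lem}\label{move}
Consider Setting \ref{setstep}. For each $e$ there are operators $M_t$ on the edges in $R_e^-$ such that
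\begin{equation}\label{M}
M_t\Pi_{t^0}=\Pi_tM_t,\qquad M_t^*M_t\Pi_{t^0}=\Pi_{t^0},\qquad M_tM_t^*\Pi_t=\Pi_t .
\end{equation}
For each mark $s$ there is a unitary $\cV_s$ that acts on its position register and the edges within distance $2$ of $K_s$, and fixes $\Omega\otimes\ket0$. The product $\cV_e$ of the $\cV_s$ over the four marks of $e$ satisfies
\begin{equation}\label{V}
\cV_e(\psi\otimes\ket0)=\nu^{-1/2}\sum_tM_t\psi\otimes\ket t\qquad\text{for punctured }\psi .
\end{equation}
\end{lem}

\begin{proof}
For adjacent vertices $p,p'$, let $P=\ket1\bra1$ on the edge that joins them. For adjacent faces $p,p'$, let $P=\ket+\bra+$ on their common edge. In both cases $P$ commutes with every constraint except $C_p$ and $C_{p'}$. For $r\in\{p,p'\}$, the definitions give
\[
C_rPC_r=|G|^{-1}C_r,\qquad PC_rP=|G|^{-1}P .
\]
Therefore $\mu_{p\to p'}:=|G|\,C_pPC_{p'}$ is a partial isometry with initial projection $C_{p'}$ and final projection $C_p$, and it commutes with all other constraints. It fixes $\Omega$, since $\omega(\mu_{p\to p'})=|G|\,\omega(C_pPC_p)=1$.

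For $r\in K_s$, choose a self-avoiding path of adjacent elements of $K_s$ from $s$ to $r$. Let $m_s(r)$ be the product of the operators $\mu$ along it, applied in the order of the path. Let $M_t$ be the product of the four operators $m_s(t_s)$. Each step moves one omitted constraint from $p$ to $p'$, so (\ref{M}) follows by induction on the lengths of the paths.

Consider the finite-dimensional space of the edges within distance $2$ of $K_s$. The map
\[
\psi\otimes\ket0\mapsto|K_s|^{-1/2}\sum_{r\in K_s}m_s(r)\psi\otimes\ket r
\]
is isometric on the vectors $\psi$ fixed by $C_p$ for all $p\in K_s\setminus\{s\}$. Let $\cV_s$ be any unitary extension of it.
\end{proof}

\begin{lem}\label{gate}
Consider Setting \ref{setstep}. For each $e$ there is a self-adjoint contraction $h_e$, acting on $q_e$, the four position registers of $e$ and the edges in $R_e$, such that
\begin{equation}\label{h}
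h_e\cV_e(\psi\otimes\ket0)=\cV_e(X_e\psi\otimes\ket0)\qquad\text{for punctured }\psi ,
\end{equation}
and $\iota_x(h_e)\le C\sqrt{\log b}/b$ for every edge $x$. Here $C$ is an absolute constant.
\end{lem}

\begin{proof}
{\it 1.} Fix tuples $t,t'$. Put $B=M_tX_eM_{t'}^*$ and $A_{tt'}=B\,\Pi_{t'}$. By (\ref{M}) we have $B\Pi_{t'}=\Pi_tB$. Hence $A_{tt'}$ is a partial isometry from $\Pi_{t'}$ onto $\Pi_t$, and $A_{tt'}^*=A_{t't}$. Let $\Sigma$ be the set of the at most eight entries of $t$ and $t'$. For the edges $x$ in $R_e$ define
\[
w_x=\frac1{1+\dist(x,\Sigma)} .
\]
We claim that $A_{tt'}$ satisfies (\ref{KL}) with $c=10^{-4}$ and $\cK_*=q_e$.

Let $F$ be a set of edges with $\sum_{x\in F}w_x\le c$. Put a closed square of side $20$ around each $x\in F$. Whenever two squares meet, replace them by a square that contains both and whose side is at most the sum of their sides. This ends with disjoint squares. A final square $Q$ that contains $m$ points of $F$ has side at most $20m$, and these points are at distance at least $10$ from $\partial Q$. With $\Delta=\dist(Q,\Sigma)$, we have
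\[
\frac m{1+\Delta+20m}\le c,\qquad\text{hence}\qquad 1\le m\le2c\,(1+\Delta).
\]
So $\Delta>0$. Since $\Delta\le2b$, the side of $Q$ is at most $b/10$. The distance from $R_e^-$ to $\partial R_e$ is $3b/20$. Therefore $Q$ is contained in $R_e$ or is disjoint from $R_e^-$.

By linearity it suffices to check (\ref{KL}) for a product $E$ of single-edge operators on $F$. Write $E=E_\partial\prod_QE_Q$. Here $Q$ runs over the squares contained in $R_e$, and $E_\partial$ collects the factors in the remaining squares. For $Q\subset R_e$ we have $\Pi_t,\Pi_{t'}\le\Pi_Q$, because $Q$ avoids $\Sigma$. Also $\Pi_Q$ commutes with all factors of $E$ outside $Q$. By (\ref{ltqo}),
\[
\Pi_tE\Pi_t=\lambda\,\Pi_tE_\partial\Pi_t,\qquad \Pi_{t'}E\Pi_{t'}=\lambda\,\Pi_{t'}E_\partial\Pi_{t'},\qquad\lambda=\prod_Q\omega(E_Q).
\]
As $E_\partial$ commutes with $B$ and $B\Pi_{t'}=\Pi_tB$, the claim follows.

{\it 2.} Let $\tilde A_{tt'}$ be the contraction given by Lemma \ref{ext}, and put
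\[
h=\frac1\nu\sum_{t,t'}\tilde A_{tt'}\otimes\ket t\bra{t'},\qquad h_e=\frac{h+h^*}2 .
\]
For punctured $\psi$, both $\tilde A_{tt'}$ and $\tilde A_{t't}^*$ send $M_{t'}\psi$ to $M_tX_e\psi$. Together with (\ref{V}), this gives (\ref{h}).

The norm of a block matrix is at most the $\ell^2$-norm of the norms of its blocks. Hence $\|h\|\le1$, and
\[
\iota_x(h_e)^2\le\frac1{\nu^2}\sum_{t,t'}\iota_x(\tilde A_{tt'})^2
\le C\sum_{s}\frac1{|K_s|}\sum_{r\in K_s}\frac1{(1+|x-r|)^2},
\]
where $s$ runs over the four marks of $e$. We have $|K_s|\ge(b/10)^2$, and the inner sum is $O(\log b)$ uniformly in $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Color the coarse edges by their direction and by their position modulo $2b$. Within each of these $8$ colors the rectangles $R_e$ are disjoint. Let $W$ apply the gates $\exp(i\pi(1-h_e)/2)$ one color at a time. Then (c) holds by Lemma \ref{gate}.

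The operator $X_e$ preserves punctured vectors, and $\exp(i\pi(1-X_e)/2)=X_e$. So (\ref{h}) remains true with $h_e$ replaced by its gate. That gate commutes with $\cV_s$ if the mark $s$ does not belong to $e$. Since every $\cV_s$ fixes $\Omega\otimes\ket0$, any finite sequence $e_1,\dots,e_l$ of gates sends this vector to
\[
\Big(\prod_s\cV_s\Big)X_{e_l}\cdots X_{e_1}(\Omega\otimes\ket0),
\]
where $s$ runs over any finite set containing the marks of $e_1,\dots,e_l$. The expectation of a local observable involves only finitely many gates. Hence $W$ has the same effect on the initial state as the circuit of all $X_e$ followed by the layer $\cV=\bigotimes_s\cV_s$. By Lemma \ref{swap}, $D=\Theta\cV^{*}$ satisfies (a), (b) and (d).
\end{proof}

\section{Disentangling the quantum double model}\label{seciter}

Let each site of $\Z^2$ carry the two edges that start at it, and one qubit. Let $\omega_G$ be the state $\omega$ on the edges, tensored with $\ket0$ on the qubits. Let $\omega_0$ be the product state with all edges in $\ket1$ and all qubits in $\ket0$.

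\begin{thm}\label{main}
For every finite group $G$ there is a strongly continuous path of automorphisms $\alpha^s$, $0\le s\le1$, such that
\[
\alpha^0=\mathrm{id},\qquad \omega_G\circ\alpha^1=\omega_0,\qquad \sup_s\eps_{\alpha^s}(r)\le r^{-1+o(1)}\quad(r\to\infty).
\]
\end{thm}

Let $p_x$ be the support projection of $\omega_0$ at the site $x$. The Hamiltonians $\sum_x(1-\alpha^s(p_x))$ generate dynamics conjugate to the on-site one. They have unique ground states with gap $1$, equal to $\omega_0$ at $s=0$ and to $\omega_G$ at $s=1$. This is the gapped path mentioned in the introduction.

\begin{proof}
{\it 1. The registers.} Let $b_1\le b_2\le\cdots$ be multiples of $20$, with $b_1$ large and $b_k\to\infty$ at a rate chosen in step {\it 3}. Put $L_0=1$ and $L_k=b_1\cdots b_k$. Let $Q_0$ be the set of edges of $\Z^2$. For $k\ge1$, apply Proposition \ref{step} to the lattice $L_{k-1}\Z^2$ with $b=b_k$, letting the elements of $Q_{k-1}$ play the role of the edges. Let $Q_k$ and $P_k$ be the sets of data and position registers of this step.

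Tile $\Z^2$ by nested squares of side $L_k$. There are four registers of $Q_k\cup P_k$ for each such square. We assign to each of them its own set of $n_k=\lfloor2^{-k-2}L_k^2\rfloor$ qubits in that square. This uses at most a fraction $2^{-k}$ of each square, so all these sets can be chosen disjoint, by induction on $k$. We say that their qubits have \emph{level} $k$, and that the edges of $\Z^2$ have level $0$. Encode each register in its qubits by Lemma \ref{soft}. On $Q_0$, let $J$ and $\phi$ be the identity. From now on $J$ and $\phi$ denote the tensor products of these maps over the registers involved.

{\it 2. The circuits.} Write each gate of the $k$-th step as $e^{ih}$, with $h$ self-adjoint and $\|h\|\le\pi$. For the gates of $W$, use $h=\pi(1-h_e)/2$. Replace each gate by $e^{i\phi(h)}$. This defines circuits $W_k$, $D_k$ and $U_k=D_kW_k$ on the physical system. Put
\[
\alpha_k=\Ad(U_1^*)\circ\dots\circ\Ad(U_k^*),\qquad \beta_k=\alpha_k^{-1}=\Ad(U_k)\circ\beta_{k-1}.
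\]
From $\phi(h)J=Jh$ we get $e^{i\phi(h)}J=Je^{ih}$. By Proposition \ref{step} (a) and induction, $\omega_G\circ\alpha_k$ is the encoded state $\omega$ on the qubits of $Q_k$, and equals $\omega_0$ on everything else. A local observable acts trivially on those qubits once $k$ is large. Hence
\begin{equation}\label{lim}
\omega_G\circ\alpha_k\to\omega_0\qquad\text{in the weak$^*$ topology.}
\end{equation}

Throughout the rest of the proof, $O$ is a unitary on one edge or one qubit at a site $x$. By Proposition \ref{step} (d) and $\sum_{j\le k}L_j\le2L_k$, there is an absolute constant $c_0$ such that
\begin{equation}\label{supp}
\alpha_k(O),\ \beta_k(O)\in\A_{B(x,c_0L_k)} .
\end{equation}
This ball meets the qubits of at most $N_0$ registers of $Q_k$, where $N_0$ is also absolute.

{\it 3. Convergence of $\alpha_k$.} Let $\lambda_k$ be the supremum of $\|U_kOU_k^*-O\|$ over all $O$, and put $\lambda_0=0$. For $k\ge2$, the circuit $U_k$ acts only on qubits of levels $k-1$ and $k$. Each qubit is touched by a bounded number of gates. Expanding their generators in the matrix units of the register concerned, we obtain from Lemma \ref{soft}
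\[
\lambda_k\le K(b_k)\,\frac{2^{k/2}}{L_{k-1}} ,
\]
where $K$ is a non-decreasing function depending only on $G$. Taking $K\ge2$, this also holds for $k=1$. Let $b_k$ grow so slowly that $b_k\le b_1+k$ and $K(b_{k+1})\,b_{k+1}^2=O(2^{k/2})$. Then $\lambda_k=O(2^k/L_{k+1})$. Set
\[
\gamma_k=C_1\frac{\sqrt{\log b_k}}{b_k},\qquad\theta_k=\gamma_1\cdots\gamma_k,\qquad\theta_0=1 ,
\]
with an absolute constant $C_1\ge2$ determined in step {\it 4}. Take $b_1$ so large that all $\gamma_k\le1/2$. With constants $C$ that are independent of $k$ and $O$, we have
\begin{equation}\label{alpha}
\|\alpha_k(O)-\alpha_{k-1}(O)\|\le\lambda_k\le C\theta_{k+1}.
\end{equation}

{\it 4. Convergence of $\beta_k$.} Here $U_k$ acts on an operator that has already spread, so the bound on $\lambda_k$ does not suffice. We claim that nevertheless
\begin{equation}\label{beta}
\|\beta_k(O)-\beta_{k-1}(O)\|\le C\theta_{k-1}.
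\end{equation}
Unused qubits are fixed by all circuits, so let $O$ have a level $j\ge0$. For $k>j$, let $\delta_k$ be the distance from $\beta_k(O)$ to the operators that act trivially on the qubits of $Q_k$.

We have $\beta_k(O)=O$ for $k<j$, and $\|\beta_k(O)-O\|\le\lambda_j+\lambda_{j+1}$ for $k=j,j+1$. By (\ref{alpha}), this proves (\ref{beta}) for $k\le j+1$, and it gives $\delta_{j+1}\le C\theta_{j+1}$.

Let $k\ge j+2$ and $Y=\beta_{k-1}(O)$. Then $Y$ acts trivially on all qubits of level $k$. Write $Y=Y_0+Y_1$, where $Y_0$ is the average of $Y$ over the unitaries on the qubits of $Q_{k-1}$. Then $\|Y_1\|\le2\delta_{k-1}$, and $U_k$ commutes with $Y_0$. Hence
\begin{equation}\label{inc}
\|\beta_k(O)-\beta_{k-1}(O)\|\le4\delta_{k-1}.
\end{equation}
By (\ref{supp}), the set $F$ of registers of $Q_{k-1}$ on which $Y_1$ acts has at most $N_0$ elements. Since $\phi$ is unital, $\phi(\E_Fh_e)$ commutes with $Y_1$. Since $\phi$ is a contraction, (\ref{tel}) gives
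\[
\|[\phi(h_e),Y_1]\|\le2\|Y_1\|\,\|h_e-\E_Fh_e\|\le2\|Y_1\|\sum_{y\in F}\iota_y(h_e).
\]
We sum over the gates of $W_k$ and use Proposition \ref{step} (c). For a suitable absolute constant $C_1$ we obtain
\[
\|W_kY_1W_k^*-Y_1\|\le\frac\pi2\sum_e\|[\phi(h_e),Y_1]\|\le\gamma_k\delta_{k-1}.
\]
Thus $\beta_k(O)$ is within $\gamma_k\delta_{k-1}$ of $Y_0+D_kY_1D_k^*$. By Proposition \ref{step} (b), the latter operator acts trivially on the qubits of $Q_k$. So $\delta_k\le\gamma_k\delta_{k-1}$, and by induction $\delta_k\le C\theta_k$. Together with (\ref{inc}), this proves (\ref{beta}).

{\it 5. The limit.} By (\ref{alpha}) and (\ref{beta}), $\alpha_k$ and $\beta_k$ converge in norm on a generating set of $\A$. Hence they converge pointwise to endomorphisms $\alpha$ and $\beta$. These are inverse to each other, because $\alpha_k$ and $\beta_k$ are mutually inverse isometries. By (\ref{lim}), $\omega_G\circ\alpha=\omega_0$.

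A unitary on a whole site is a linear combination, with bounded coefficients, of boundedly many products of three operators $O$. So (\ref{supp}), (\ref{alpha}) and (\ref{beta}) give
\[
\eps_\alpha(r)\le C\sum_{i\ge k}\theta_i\le2C\theta_k\qquad\text{for }c_0L_k\le r<c_0L_{k+1}.
\]
Since $b_k\to\infty$, we have $\theta_k=L_k^{-1+o(1)}$. Since $b_k\le b_1+k$, we have $L_{k+1}=L_k^{1+o(1)}$. Therefore $\eps_\alpha(r)\le r^{-1+o(1)}$.

Finally, replace every gate $e^{i\phi(h)}$ by $e^{is\phi(h)}$. The estimates (\ref{supp}), (\ref{alpha}) and (\ref{beta}) use only the supports of the gates and the commutators of their generators. They therefore hold uniformly in $0\le s\le1$. The limits $\alpha^s$ form a strongly continuous path from the identity to $\alpha$, with the same bound on the tails.
\end{proof}

\appendix
\section{Perturbation of representations}

We collect two standard facts used in section \ref{secstab}.

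\begin{lem}\label{avg}
Let $\rho,\sigma$ be unital representations of $\A_\Gamma$ on $\cH$.
\begin{description}
\item[(i)] If $X\in B(\cH)$ satisfies $\|X\rho(Y)-\sigma(Y)X\|\le\delta\|Y\|$ for all $Y\in\A_\Gamma$, then $X$ is within $\delta$ of an intertwiner from $\rho$ to $\sigma$.
\item[(ii)] If $\|\rho-\sigma\|\le\delta<1$, then $\sigma=\Ad(w)\rho$ for a unitary $w$ with $\|w-1\|\le2\delta$.
\end{description}
\end{lem}

\begin{proof}
Average $\sigma(u)X\rho(u)^*$ over the unitary group of $\A_{\Gamma\cap B(0,n)}$, and take a weak limit point as $n\to\infty$. This proves (i). For (ii), take $X=1$. The resulting intertwiner is invertible, and $w$ is the unitary in its polar decomposition.
\end{proof}

\begin{lem}\label{finite}
Let $\rho,\pi$ be unital representations of $\A$ on $\cH$ that agree on $\A_{S^c}$, and let $F\subset S$ be finite. There is a unitary $U$ such that $\Ad(U)\rho=\pi$ on $\A_{S^c\cup F}$.
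\end{lem}

\begin{proof}
Let $e_{ij}$ and $f_{ij}$ be the images under $\rho$ and $\pi$ of a system of matrix units of $\A_F$. Both systems lie in the von Neumann algebra $\mathcal M=\pi(\A_{S^c})'$. By the comparison theory of projections, division of the unit into a given finite number of equivalent parts is unique up to equivalence. So there is $v\in\mathcal M$ with $v^*v=e_{11}$ and $vv^*=f_{11}$. Take $U=\sum_if_{i1}v\,e_{1i}$.
\end{proof}

\end{document}
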